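# The Complexity of the Capacity of Finite-State Channels With and Without Delayed Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine the computational complexity of the capacity of finite-state channels whose state is the previous input. Without feedback, approximating the capacity is EXPSPACE-complete, even for fixed alphabets. In particular, for some $c>0$, every algorithm with accuracy $\varepsilon$ needs memory $\varepsilon^{-c}$ on channels described by $O(\log(1/\varepsilon))$ bits. When the alphabets vary and $1/\varepsilon$ is written in unary, the problem is PSPACE-complete. In contrast, for fixed alphabets and feedback of any fixed delay $d$, time polynomial in $1/\varepsilon$ suffices. We also show that the worst-case gap between the delayed feedback capacity and the feedforward capacity has exact order $1/d$. Lastly, we prove that finite-state inputs and $Q$-graph test distributions can require $2^{\varepsilon^{-c}}$ states to come within $\varepsilon$ of the capacity.

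## I. Introduction

A finite-state channel (FSC) describes memory through a state that ranges over a finite set [1], [2]. Among the simplest FSCs are the intersymbol interference (ISI) channels, which arise in magnetic recording and in dispersive links. We consider those whose state is just the previous input. The capacity of a memoryless channel is computed efficiently by the Blahut–Arimoto algorithm [3], [4]. For an ISI channel, the general way to obtain the feedforward capacity (the capacity without feedback) with guaranteed accuracy $\varepsilon$ is still to optimize over blocks of length of order $1/\varepsilon$. This takes time exponential in $1/\varepsilon$, and finding an efficient method has been an open problem for decades; see [5].

Three approaches have been developed. The first optimizes over Markov inputs [5], [6], which approach the capacity as their order grows [7]. The second evaluates the dual upper bound with a test distribution defined on a $Q$-graph [8]. The third gives the encoder feedback with delay $d$ and applies dynamic programming [9], [10]. In particular, Huleihel, Sabag, Permuter, and Kostina [10] reduced delayed feedback to instantaneous feedback for every FSC, and improved the bounds on several feedforward capacities. They noted that the limit of large $d$ is out of reach because the state space grows exponentially.

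In this paper, we show that the obstacle lies in the capacity itself. Approximating the feedforward capacity of an ISI channel over suitable fixed alphabets is EXPSPACE-complete, whereas for every fixed delay the same problem lies in EXP. We also prove unconditional limits on each of the three approaches.

The closest earlier results rely on long channel memory. Elkouss and Pérez-García [11] showed that the capacity of general FSCs is uncomputable, by letting the state run a probabilistic automaton. Agarwal [12] derived PSPACE-hardness for Markov channels with feedback from the complexity of Markov decision processes. The authors of [11] asked for a quantitative tradeoff between the time scale of the memory and the cost of computing the capacity. Our result shows that one symbol of memory already makes the problem intractable.

Since our channels remember almost nothing, the computation is carried by the input distribution. The input is a random tape annotated with steps of a machine. The output entropy penalizes any imbalance between the probabilities of entering and leaving a configuration. The machine runs the interactive proof of Shamir [13], in the form given by Shen [14]. We use Shamir's idea of a small-space verifier that can reread its coins. Machines acting on random tapes were used for a different purpose by Grabowski [15]. Hardness results for translation-invariant physical systems appear in [16], [17].

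Section II fixes the notation and the model, and Section III states the main results. Section IV converts machines into channels, and Section V proves hardness. Sections VI and VII treat graph-based bounds and delayed feedback. Section VIII concludes. The algorithms and the interactive proof are given in the appendices.

## II. Notation and Preliminaries

### A. Notation

Logarithms are in base 2, and $H_2$ is the binary entropy function. We write $a=b\pm\xi$ for $|a-b|\le\xi$. Total variation distance is half the $\ell_1$ distance. EXP and EXPSPACE are the classes of languages decidable in time and space $2^{\mathrm{poly}(\ell)}$, respectively, on inputs of length $\ell$. We use three known inequalities.

- **(F1)** Pinsker's inequality: $\|P-P'\|_1\le\sqrt{2D(P\|P')}$.
- **(F2)** If two laws of $(U,V)$ are within total variation $\xi\le1/2$, then their values of $H(U|V)$ differ by at most $\xi\log|\mathcal U|+H_2(\xi)$ [18].
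- **(F3)** Lindsey's lemma (see [19]): for real functions $f,g$ on $\{0,1\}^m$,
$$\Big|\sum_{z,z'}f(z)g(z')(-1)^{z\cdot z'}\Big|\le2^{m/2}\|f\|_2\|g\|_2 .$$

### B. ISI Channels

An *ISI channel* is a kernel $W(y|x,x')$ on finite alphabets $\mathcal X,\mathcal Y$. The output at time $t$ is drawn from $W(\cdot|x_t,x_{t-1})$, and $x_0$ is fixed. Such a channel is a unifilar, strongly connected, indecomposable FSC. Let $H_W(x,x')$ be the entropy of $W(\cdot|x,x')$.

With feedback of delay $d\ge1$, the input $X_t$ may depend on $Y^{t-d}$. The capacity is the maximal directed information rate [10], [20]:
$$\mathrm C^{\rm fb}_d=\lim_{n\to\infty}\frac1n\max_{P(x^n\|y^{n-d})}\Big[H(Y^n)-\sum_{t=1}^n\mathbb E H_W(X_t,X_{t-1})\Big].\tag{1}$$
The feedforward capacity $\mathrm C$ is obtained by maximizing over $P(x^n)$ instead. For a stationary input without feedback, the normalized bracket converges to the *information rate* $I$. The supremum of these rates is $\mathrm C$ [7].

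An instance of the *capacity problem* consists of a rational kernel $W$ and rational numbers $R$ and $\varepsilon>0$, all written in binary. It is promised that $\mathrm C\le R$ or $\mathrm C\ge R+\varepsilon$, and the task is to decide which holds.

### C. Graph-Based Bounds

An *$N$-state input* is a function of a stationary Markov chain with $N$ states. Its information rate is a lower bound on $\mathrm C$.

A *$Q$-graph* is a finite set of nodes, with an initial node and a deterministic update $(q_{t-1},y_t)\mapsto q_t$. A test distribution $T_{Y|Q}$ on it gives the dual upper bound [8]
$$\mathrm C\le U(T)\triangleq\liminf_{n\to\infty}\frac1n\max_{x^n}D\Big(P_{Y^n|x^n}\,\Big\|\,\prod_{t=1}^nT_{Y|Q}(y_t|q_{t-1})\Big).$$

## III. Main Results

We begin with the complexity of the feedforward capacity. Completeness refers to polynomial-time many-one reductions.

**Theorem 1.**

(a) *The capacity of a rational ISI channel can be approximated within $\varepsilon$ in space polynomial in the input length and $1/\varepsilon$.*

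(b) *There are fixed alphabets $\mathcal X^*,\mathcal Y^*$ on which the capacity problem is EXPSPACE-complete. Moreover, there is $c>0$ such that every algorithm for it uses space at least $\varepsilon^{-c}$ on infinitely many instances of length $O(\log(1/\varepsilon))$.*

(c) *If the alphabets are part of the input and $1/\varepsilon$ is an integer written in unary, then the capacity problem is PSPACE-complete.*

Part (a) is proved in Appendix A, and parts (b) and (c) in Section V. The theorem has the following consequences.

1. Computing $k$ digits of the capacity requires time and memory exponential in $k$. This uses no complexity assumption.
2. No extension of the Blahut–Arimoto algorithm to ISI channels runs in time polynomial in the channel description and $1/\varepsilon$, unless P = PSPACE.
3. Even for fixed alphabets, time polynomial in $1/\varepsilon$ is impossible unless EXP = EXPSPACE.

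**Remark 1.** The hardness extends to every class of FSCs that contains the ISI channels. It also holds for input-constrained memoryless channels: regard $(x_t,x_{t-1})$ as one input, and require consecutive inputs to overlap.

The next theorem is an error analysis of the known dynamic program [9], [10], [21], and is included for comparison. Its proof is in Appendix B.

**Theorem 2.** *Fix the alphabets and the delay $d$. Then $\mathrm C^{\rm fb}_d$ can be approximated within $\varepsilon$ in time polynomial in the input length and $1/\varepsilon$.*

Thus, unless EXP = EXPSPACE, the feedforward capacity is strictly harder to compute than every delayed feedback capacity. The last two theorems concern the existing methods. They are proved in Sections VI and VII.

**Theorem 3.** *There is $c>0$ such that, for every sufficiently small $\varepsilon$, there are rational ISI channels $W_1,W_2$ on $\mathcal X^*,\mathcal Y^*$, each described by $O(\log(1/\varepsilon))$ bits, with the following properties.*

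(a) *On $W_1$, every input with at most $2^{\varepsilon^{-c}}$ states has $I\le\mathrm C-\varepsilon$.*

(b) *On $W_2$, every test distribution on a $Q$-graph with at most $2^{\varepsilon^{-c}}$ nodes has $U(T)\ge\mathrm C+\varepsilon$.*

**Theorem 4.** *Every ISI channel satisfies $\mathrm C\le\mathrm C^{\rm fb}_d\le(1+1/d)\,\mathrm C$. For every sufficiently large $d$, there is an ISI channel with four inputs and six outputs for which $\mathrm C^{\rm fb}_d-\mathrm C\ge1/(200d)$.*

## IV. Machines as ISI Channels

In this section, we associate a channel with any machine, and bound its capacity in terms of the reward that the machine can earn.

### A. The Construction

A *machine* has a two-way infinite tape over a finite alphabet $\mathcal A$, a finite set $\mathcal K$ of working states, a start state, and a halt state. It has finitely many instructions $e$, each with a rational reward $r(e)$. They are of two kinds.

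- A *write* instruction applies to a given start or working state and a given scanned symbol. It draws the new state and the new scanned symbol from a rational law $P_e$.
- A *move* instruction applies to a given working state. It moves the head one cell in a given direction and enters a given working state.

No instruction enters the start state. At least one instruction applies to every configuration that has not halted. A *strategy* chooses among the applicable instructions, knowing the tape and the whole past.

Let $\bar r=\max\{1,\max_e|r(e)|\}$ and $\mathcal J=\mathcal K\times\mathcal A$. Fix a rational $p\in(0,1/2]$ with $p^3\bar r\le1/4$.

**Input.** An input letter is $x_t=(a_t,e_t,u_t)$, where $a_t\in\mathcal A$ and $u_t\in\{0,1\}$. The entry $e_t$ is a move instruction, a write instruction for the scanned symbol $a_t$, or an idle symbol of reward 0.

A non-idle $e_t$ *describes a step* on the tape $(a_i)$. A write takes place at cell $t$, a right move goes from $t$ to $t+1$, and a left move goes from $t+1$ to $t$.

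Let $[k,b]\in\mathbb R^{\mathcal J}$ be the unit vector of $(k,b)$ if $k\in\mathcal K$, and zero otherwise. Define the *net inflow* $v_t\in[-2,2]^{\mathcal J}$ by adding the contributions of $e_t$ and $e_{t-1}$ in the following table. It is a function of $(x_t,x_{t-1})$.

| $e_t$ | Contribution to $v_t$ | Contribution to $v_{t+1}$ |
|---|---|---|
| idle | $0$ | $0$ |
| write from state $k$ | $\sum_{k',b}P_{e_t}(k',b)[k',b]-[k,a_t]$ | $0$ |
| right move, $k\to k'$ | $-[k,a_t]$ | $[k',a_{t+1}]$ |
| left move, $k\to k'$ | $[k',a_t]$ | $-[k,a_{t+1}]$ |

**Output.** The output has two components. With probability $1-p^2$, the first is $a_t$. Otherwise cell $t$ is *erased*, and the first component is a pair $(J_t,\sigma_t)$. Here $J_t$ is uniform on $\mathcal J$, and given $J_t=j$, the sign $\sigma_t\in\{-1,1\}$ has mean $v_{t,j}/2$.

The second component is $u_t\oplus B_t$, where the noise bit $B_t$ is drawn independently given the inputs. Its bias is a rational number depending on $(a_t,e_t,e_{t-1})$, chosen so that
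$$H_W(x_t,x_{t-1})=H_2(p^2)+p^2\log(2|\mathcal J|)+\tfrac12-p^3r(e_t)\pm p^4 .\tag{2}$$
The required entropy of $B_t$ lies in $[1/4,1]$. Hence a suitable bias with $O(\log(1/p))$ bits is found by bisection in polynomial time. The alphabets do not depend on $p$ or on the rewards.

Let $\pi$ be the output law with erasure probability $p^2$ under which the tape symbol, the pair $(J,\sigma)$, and the second component are uniform and independent. For every input, $\mathbb E[-\log\pi(Y_t)]=H(\pi)$. Put $\mathrm C_0=(1-p^2)\log|\mathcal A|+1/2$. By (2), the bracket in (1) equals
$$n\mathrm C_0+p^3\sum_{t=1}^n\mathbb E\,r(E_t)-D(P_{Y^n}\|\pi^n)\pm np^4 .\tag{3}$$

### B. Upper Bound

Let $V_\tau(k,a)$ be the largest expected reward in the first $\tau$ steps from state $k$ and tape $a$, with the head at cell 0. It depends only on cells within distance $\tau$, and $|V_\tau|\le\tau\bar r$.

Call a tape *$\tau$-bad* if some possible run on it, starting at cell 0 in some working state, has more than $\tau$ steps. Let $\beta_\tau$ be the probability that an i.i.d. uniform tape is $\tau$-bad.

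**Lemma 1.** *Let $\tau\ge1$ and $w=2\tau+3$, and assume $wp^2\le1/2$. For a stationary input with tape process $A$, put*
$$\delta=\lim_n\tfrac1nD(P_{Y^n}\|\pi^n),\qquad G=\mathbb E\big[\mathbf 1\{E_0\text{ leaves the start state}\}\,V_{\tau+1}(\mathrm{start},A)\big].$$
*Then the law of $A_{-\tau-1}^{\tau+1}$ is within total variation $\sqrt{w\delta}$ of uniform, and*
$$I\le\mathrm C_0+p^3(G+2\bar r\beta_\tau)+64|\mathcal J|^2\bar r^2\tau^3p^4-\delta/2 .\tag{4}$$

*Proof.* Divergence from a product law is superadditive. Hence the output on the window $[-\tau-1,\tau+1]$ has divergence at most $w\delta$ from $\pi^w$. The erasure pattern is independent of the input, and has the same law as under $\pi^w$.

The window has no erasure with probability at least $1/2$. The divergence conditioned on this pattern is therefore at most $2w\delta$, and (F1) gives the first claim.

Define the *potential* of a configuration to be its value $V_\tau$ if its state is a working state, and zero otherwise. For $j=(k,b)\in\mathcal J$, let $\psi_j$ be the value of $V_\tau$ at state $k$ and the tape $A$ with $A_0$ replaced by $b$. Note that $\psi_j$ does not depend on $A_0$.

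With probability at least $p^2/2$, cell 0 is the only erased cell of the window. Given this pattern, the divergence is at most $2w\delta/p^2$, and $\sigma_0\psi_{J_0}$ is a function of the output. Its conditional mean is $\mathbb E\langle v_0,\psi\rangle/(2|\mathcal J|)$, whereas under $\pi^w$ it is zero. By (F1),
$$|\mathbb E\langle v_0,\psi\rangle|\le4|\mathcal J|\tau\bar r\sqrt{w\delta}/p .\tag{5}$$

Consider the step described by $E_0$. Let $\Delta$ be its reward, plus the mean potential after it, minus the potential before it. Put $\Delta=0$ if $E_0$ is idle. By stationarity, the terms in which the head is at cell 1 can be shifted to cell 0. They then become the contribution of $E_{-1}$ to $\langle v_0,\psi\rangle$. Thus
$$\mathbb E\Delta=\mathbb E\,r(E_0)+\mathbb E\langle v_0,\psi\rangle .\tag{6}$$

If the step leaves the start state, the Bellman recursion gives $\Delta\le V_{\tau+1}(\mathrm{start},A)$. If it leaves a working state, the recursion gives $\Delta\le V_{\tau+1}-V_\tau$, evaluated at the configuration before the step. This difference is at most $\bar r$. It vanishes unless the tape, seen from the head, is $\tau$-bad. The head is at cell 0 or 1, so the first claim yields
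$$\mathbb E\Delta\le G+\bar r\big(2\beta_\tau+\sqrt{w\delta}\big).$$
Together with (3), (5), and (6), this gives
$$I\le\mathrm C_0+p^3(G+2\bar r\beta_\tau)+5|\mathcal J|\tau\bar rp^2\sqrt{w\delta}-\delta+p^4 .$$
Now (4) follows from $b\sqrt\delta\le(b^2+\delta)/2$ and $w\le5\tau$. ∎

### C. Lower Bound

An *$(n,\Lambda)$-run* is a random run on cells $1,\dots,n$ that begins in the start state, never leaves these cells, and halts within $n$ steps. It must also satisfy, for all $i$ and all $a\in\mathcal A^n$,
$$\Pr[\text{step } i\text{ occurs and the tape before it is }a]\le\Lambda|\mathcal A|^{-n}.\tag{7}$$

**Lemma 2.** *If there is an $(n,\Lambda)$-run with total reward 1, then*
$$\mathrm C\ge\mathrm C_0+\frac{p^3}{n^2\Lambda}-(n+1)p^4 .$$

*Proof.* Each step of the run is described by a block $(a^n,e^n)$ with exactly one non-idle entry. Give each such block probability $1/(n\Lambda)$ times the expected number of steps it describes. By (7), no tape receives probability more than $|\mathcal A|^{-n}$. Assign the remaining probability to entirely idle blocks, so that $A^n$ is exactly uniform.

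Send independent blocks with this law, and let the $u_t$ be independent fair bits. The expected reward per symbol is $1/(n^2\Lambda)$. The last entry of a block is never a move, so the output blocks are independent.

Fix $t$, a pair $j=(k,b)$, and the symbols $a_{\ne t}$. Consider the configuration with state $k$, head at $t$, scanned symbol $b$, and other symbols $a_{\ne t}$. By the definition of $v_t$,
$$\mathbb E\big[v_{t,j}\mathbf 1\{A_{\ne t}=a_{\ne t}\}\big]=\frac{\mathbb E[\text{entries into it}]-\mathbb E[\text{exits from it}]}{n\Lambda}.\tag{8}$$
This is zero, because the run leaves every working configuration that it enters. Hence, given any pattern with at most one erasure, the output block has the same law as under $\pi^n$.

Given a pattern with $M\ge2$ erasures, everything except the $M$ signs is uniform, so the divergence is at most $M$. The divergence of a block is therefore at most $\mathbb E[M(M-1)]\le n^2p^4$. The lemma follows from (3). ∎

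## V. Hardness of the Feedforward Capacity

In this section, we apply the two lemmas to machines that verify interactive proofs. Condition (7) requires the tape to remain almost uniform. It therefore cannot serve as ordinary memory, but it can hold random coins.

### A. Verifiers and the Proof of Theorem 1(c)

A *verifier* is a nondeterministic Turing machine with an input, a workspace, and a two-way infinite binary *coin tape*. Its *tape operations* are moving the coin head, reading the scanned coin, and replacing that coin by a fresh fair bit. It is *oblivious* if the sequence of tape operations depends only on the input. A strategy makes the nondeterministic choices, knowing the coin tape and the whole past.

The following lemma is a version of the theorem of [13], [14]. Appendix C checks the precise form needed here.

**Lemma 3.** *Let a language be decidable in space $S$ on inputs of length $\ell$, where $S=\ell^k$ or $S=2^{k\ell}$. It has an oblivious verifier with workspace $O(\log S)$ that always halts within $S^{O(1)}$ steps, and has the following property for every initial coin tape. A member is accepted with probability 1 under some strategy. A non-member is accepted with probability at most $1/2$ under every strategy.*

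*Proof of Theorem 1(c).* Membership follows from part (a). For hardness, take a language in PSPACE and an input word. Form a machine whose tape is the coin tape. Its working states store the rest of the verifier's configuration and a step counter, and it halts when the counter runs out. Leaving the start state has reward $-1$, accepting and halting has reward 2, and all other rewards are zero.

This machine has polynomial size, and $\beta_\tau=0$ for a polynomial $\tau$. For a non-member, $V_{\tau+1}(\mathrm{start},\cdot)\le0$, so $G\le0$ in Lemma 1.

For a member, use the accepting strategy on a uniform tape. By obliviousness, the tape is uniform after each tape operation. A union bound over the operations shows that this is an $(n,n)$-run of reward 1, for a polynomial $n$.

Choose $1/p$ to be a sufficiently large polynomial. By Lemmas 1 and 2, $\mathrm C-\mathrm C_0$ is at most $0.1p^3/n^3$ for a non-member, and at least $0.9p^3/n^3$ for a member. ∎

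### B. A Single Machine

To fix the alphabets, we keep the workspace in a short register that travels along the tape. The input word will be selected by the rewards.

Let $\mathsf L$ consist of the triples $\langle M,x,1^k\rangle$ such that the Turing machine $M$ accepts $x$ in space $2^k$. It is EXPSPACE-complete and decidable in space $2^{O(\ell)}$. By the space hierarchy theorem, it is not decidable in space $2^{c_0\ell}$ for some $c_0>0$.

**The verifier $\mathcal V$.** Its input is a positive integer $\omega$, and its coin head starts at cell 0. The binary expansion of $\omega$ specifies one of three tasks, together with a word $x$ or an integer $m$. Let $Z$ be the coins in cells $-2m,\dots,-m-1$, and let $Z'$ be those in cells $-m,\dots,-1$. Inner products are taken modulo 2.

1. Run the verifier of Lemma 3 for $\mathsf L$ on $x$.
2. Accept if and only if $Z\cdot Z'=0$.
3. Compute and store $Z\cdot Z'$, and return the coin head to cell 0. Call this moment the *checkpoint*. Then compute $Z\cdot Z'$ again, and accept if and only if it differs from the stored bit.

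Tasks 2 and 3 are used only in Section VI. They are deterministic. In them, the coins affect only a few bits of the finite control, and not the timing or the workspace. At the checkpoint, only the stored bit depends on the coins.

Before its task, $\mathcal V$ runs a deterministic preamble with no tape operations. The preamble contains one marked step of type I, then $\omega^2$ of type II, and then $\omega$ of type III. The step that accepts and halts has type IV. On an $s$-bit input, $\mathcal V$ is oblivious and uses space $O(s)$ and time $2^{O(s)}$.

**The machine $\mathcal M$.** Let $\mathcal A=\{0,1\}\times\Gamma$. The first track holds the coins, and the second is the *work track*. The alphabet $\Gamma$ consists of a delimiter $\#$ and of all pairs of a clock bit and a simulation symbol.

A *register* is a segment of the work track bounded by two consecutive delimiters. Its simulation symbols hold the input, workspace, and control state of $\mathcal V$. The coin at its left delimiter is the one that $\mathcal V$ scans.

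From the start state, $\mathcal M$ checks that the head is at the left end of a register with zero clock that holds an initial configuration of $\mathcal V$. If not, it halts. It then works in rounds, each of which does the following.

1. Check that the head is on a delimiter, and add one to the binary number formed by the clock bits. Halt if the check fails or the clock overflows.
2. Simulate one step of $\mathcal V$. Halt if $\mathcal V$ halts or lacks room, or if the simulation symbols are ill-formed.
3. Carry out the tape operation of that step, if there is one, and return to the left delimiter.

To move the coin head, $\mathcal M$ shifts the register and its delimiters by one cell along the work track. This overwrites one work symbol, and a uniformly random work symbol is written in the vacated cell.

A round consists of a bounded number of sweeps, each ending at the next delimiter, and a bounded number of other steps. Only these other steps create or remove delimiters. The same holds for the initial check.

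**Lemma 4.** *The machine $\mathcal M$ has the following properties.*

(a) *There is a constant $\kappa$ such that $\beta_\tau\le2^{-i}$ whenever $i\ge1$ and $\tau\ge2^{\kappa i}$.*

(b) *For every $s$-bit $\omega$, there is a register of length $O(s)$ on which $\mathcal M$ simulates $\mathcal V$ to completion. If all coins and all other work symbols are i.i.d. uniform, then every strategy gives an $(n,\Lambda/2)$-run, where $n$ and $\Lambda$ are fixed powers of $2^s$.*

*Proof.* (a) Let $k_0$ be a constant that is large compared with the number of sweeps and other steps in a round or in the initial check. Suppose there are at least $k_0$ delimiters within distance $h$ on each side of the head.

Start in any working state. Each sweep or other step reaches at most one previously unvisited delimiter. Hence the head stays within distance $h$ until the machine halts or the next round begins, and an untouched delimiter remains to its right within that range.

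From then on, unless it halts, the machine operates on a register of length less than $2h$. The clock overflows within $2^{2h}$ rounds, so the run has $2^{O(h)}$ steps. A uniform tape fails the assumption with probability $2^{-\Omega(h)}$. Take $h$ to be a large multiple of $i$.

(b) A register with $L=O(s)$ interior cells has enough room and a long enough clock. The run then has $2^{O(s)}$ steps, and fits in a segment of $2^{O(s)}$ cells.

By obliviousness, the position of the register after the $j$th tape operation is deterministic. At that moment, the symbols outside it are distinct initial symbols or fresh random draws, selected by a fixed rule. They are therefore i.i.d. uniform.

Until the next operation is complete, only $L+4$ fixed cells can change. So a given tape occurs during this period with probability at most $|\mathcal A|^{L+4-n}$. There are at most $2^L+1$ periods, which proves (7). ∎

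### C. Proof of Theorem 1(b)

Let $\theta$ be an $s$-bit integer. Give the instructions that simulate steps of types I, II, III, and IV the rewards
$$-\theta^2-1,\qquad -1,\qquad 2\theta,\qquad 2,$$
respectively, paid once per simulated step. All other rewards are zero, so $\bar r\le4^s$.

A complete run on input $\omega$ earns
$$-(\omega-\theta)^2-1+2\cdot\mathbf 1\{\text{accept}\}.$$
A run that is cut short earns zero if it has not reached the step of type I, and at most $-1$ otherwise. In particular, no run with $\omega\ne\theta$ earns a positive reward.

Let $\iota(a)=1$ if the tape $a$ holds an initial register for $\omega=\theta$ at cell 0, and the step of type I is executed within $\tau+1$ steps. Let $\iota(a)=0$ otherwise. This depends only on the work track in cells $0,1,\dots$. We have shown that
$$V_{\tau+1}(\mathrm{start},a)\le\iota(a)\,\big(2P_{\rm acc}(a)-1\big),\tag{9}$$
where $P_{\rm acc}(a)$ is the largest acceptance probability of $\mathcal V$ on input $\theta$ with the coins of $a$.

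We choose the parameters in the following order.

- Take $n,\Lambda$ from Lemma 4(b), and put $\gamma=1/(n^2\Lambda)$.
- By Lemma 4(a), take $\tau=2^{O(s)}$ with $\tau\ge n$ and $2\bar r\beta_\tau\le\gamma/20$.
- Put $p=2^{-\kappa's}$ and $\eta=\gamma p^3$, where $\kappa'$ is a large integer constant.

For large $\kappa'$, the conditions on $p$ in Section IV hold. Moreover, each of the finitely many error terms of size $2^{O(s)}p^4\log(1/p)$ used here and in Section VI is at most $\eta/20$.

Let $W_\theta$ be the resulting channel. Its alphabets $\mathcal X^*,\mathcal Y^*$ are fixed. It has an $O(s)$-bit description, computable in time polynomial in $s$. Lemmas 1 and 2 become
$$I\le\mathrm C_0+p^3G+0.1\eta-\delta/2\quad\text{for every stationary input},\tag{10}$$
$$\mathrm C\ge\mathrm C_0+0.9\eta\quad\text{if there is an }(n,\Lambda)\text{-run of reward }1.\tag{11}$$

Given a word $x$ of length $\ell$, let $\theta$ specify task 1 on $x$, so that $s=\Theta(\ell)$. If $x\in\mathsf L$, then Lemmas 3 and 4(b) provide the run in (11). If $x\notin\mathsf L$, then $G\le0$ by (9), and (10) gives $\mathrm C\le\mathrm C_0+0.1\eta$.

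Take $\varepsilon=\eta/2$ and an $O(s)$-bit rational $R$ between $\mathrm C_0+0.1\eta$ and $\mathrm C_0+0.4\eta$. This reduces $\mathsf L$ to the capacity problem. Membership in EXPSPACE follows from part (a).

Finally, these instances have length $O(\ell)$ and $\log(1/\varepsilon)=\Theta(\ell)$. An algorithm using space below $\varepsilon^{-c}$ on all but finitely many of them would decide $\mathsf L$ in space $2^{O(c\ell)}$. This is impossible for small $c$. ∎

**Remark 2.** Lemma 1 uses the independence of the erasure pattern from the whole input. This is the step that fails with feedback. After learning of an erasure, the encoder can replace the part of the tape that it has not yet sent.

## VI. The Size of Graph-Based Bounds

In this section, we prove Theorem 3. Let $\theta$ specify task 2 or 3 with a large parameter $m$. Then $s=\Theta(\log m)$, so $\gamma$, $p$, and $\eta$ are inverse polynomials in $m$.

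We show that $N\le2^{m/8}$ states or nodes leave a gap of at least $\eta/2$. Since $\eta/2\ge m^{-k}$ for a constant $k$, the theorem follows by taking $m=\lfloor\varepsilon^{-1/k}\rfloor$ and any $c<1/k$.

### A. Finite-State Inputs

Let $W_1=W_\theta$ for task 2. Condition the run of Lemma 4(b) on $Z\cdot Z'=0$, an event of probability at least $1/2$. This gives an $(n,\Lambda)$-run of reward 1, so (11) applies.

Now consider an $N$-state input. By (9),
$$G\le\mathbb E\big[\chi\,(-1)^{Z\cdot Z'}\big],$$
where $\chi\in\{0,1\}$ is a function of $X_0,X_1,\dots$. Given the state of the Markov chain at time $-m$, the vector $Z$ is independent of $(Z',\chi)$.

Call a value of $Z$ *heavy* if its conditional probability exceeds $2^{-3m/4}$ for some value of this state. Define heavy values of $Z'$ in the same way. Each of the two heavy sets has uniform measure at most $N2^{-m/4}\le2^{-m/8}$. Since $\tau\ge n\ge2m$, Lemma 1 shows that each has probability at most $2^{-m/8}+\sqrt{w\delta}$ under the input.

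For the remaining values, condition on the state and apply (F3). Both functions have squared norm at most $2^{-3m/4}$, so these values contribute at most $2^{-m/4}$. Therefore
$$G\le3\cdot2^{-m/8}+2\sqrt{w\delta}.$$
Substitute this in (10), and use $2p^3\sqrt{w\delta}-\delta/2\le2wp^6$. For large $m$, we obtain $I\le\mathrm C_0+0.3\eta\le\mathrm C-\eta/2$. ∎

### B. Test Distributions

Let $W_2=W_\theta$ for task 3. The verifier never accepts, so $\mathrm C\le\mathrm C_0+0.1\eta$ by (9) and (10).

Take the run of Lemma 4(b), but flip the stored bit at the checkpoint without using an instruction. This faulty run accepts and earns reward 1. It still satisfies (7), since the change is inside the register. Form independent input blocks from it, as in the proof of Lemma 2.

The right-hand side of (8) now fails to vanish only at the checkpoint, where the head is at a fixed cell $t^*$. The run enters the configuration whose stored bit is $Z\cdot Z'$, and exits the one with the opposite bit. The rest of the register is deterministic. Hence
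$$\mathbb E[v_{t^*,j}\mid A_{\ne t^*}]=2g_j\,(-1)^{Z\cdot Z'},$$
where $|g_j|\le1$ and $g_j$ depends only on the work track.

Given that $t^*$ is the only erased cell, the output block thus has density
$$1+\sigma_{t^*}\,g_{J_{t^*}}(-1)^{Z\cdot Z'}\tag{12}$$
relative to the corresponding conditional law under $\pi^n$. For every other pattern with at most one erasure, the two laws agree.

Fix an $N$-node $Q$-graph, and condition on its node at the start of a block. That node is independent of the outputs in the block. Fix a time $t$ in the block and a pair $(q,y)$.

Under the pattern of (12), fix all parts of the output except $Z$ and $Z'$. The event $(Q_{t-1},Y_t)=(q,y)$ is then a disjoint union of at most $N$ product sets in $(Z,Z')$, indexed by the node visited between the two segments. By (F3), the second term of (12) changes its probability by at most $N2^{-m/2}$.

Two or more erasures occur with probability at most $n^2p^4$. So, for large $m$, the law of $(Q_{t-1},Y_t)$ is within total variation
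$$N^2|\mathcal Y^*|2^{-m/2}+n^2p^4\le2n^2p^4$$
of its law under $\pi^n$. Under $\pi^n$, we have $H(Y_t|Q_{t-1})=H(\pi)$. By (F2), every test distribution satisfies
$$\mathbb E[-\log T_{Y|Q}(Y_t|Q_{t-1})]\ge H(\pi)-O\big(n^2p^4\log(1/p)\big).$$
The maximum over $x^n$ in $U(T)$ is at least the average over our input, whose reward per symbol is $\gamma$. By (2), $U(T)\ge\mathrm C_0+0.9\eta\ge\mathrm C+\eta/2$. ∎

## VII. Convergence of the Delayed Feedback Capacity

In this section, we prove Theorem 4.

### A. Upper Bound

We use an elementary block argument in the style of [2]. Let $K_d$ be the capacity of the memoryless channel from $X_0^d$ to $Y_1^d$. Sending blocks of $d+1$ inputs and ignoring the first output of each achieves the rate $K_d/(d+1)$.

With delay $d$, the inputs $X_{jd}^{jd+d}$ use only the feedback $Y^{jd}$. Given these inputs, the outputs $Y_{jd+1}^{jd+d}$ therefore follow the same block channel. Bounding $H(Y^n)$ in (1) by the sum of the block entropies gives
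$$\frac{K_d}{d+1}\le\mathrm C\le\mathrm C^{\rm fb}_d\le\frac{K_d}{d}.\tag{13}$$
This proves the first claim.

### B. Lower Bound

Let $\rho=1/(10d)$. The input is a pair of bits $(b_t,u_t)$. The first output reveals $b_t$ with probability $\rho$, and is an erasure otherwise. The second output is $u_t$ if $b_t=b_{t-1}$, and a fresh fair bit otherwise. Thus $H_W=H_2(\rho)+\mathbf 1\{b_t\ne b_{t-1}\}$.

Consider a stationary input without feedback, and let $\zeta$ be the probability that $b_t\ne b_{t-1}$. The distance $\Theta$ between consecutive revealed bits is geometric with parameter $\rho$. Given $\Theta$, they differ with a probability $q\le\zeta\Theta$.

Use $H_2(q)\le2q+\log(5/4)$ when $\rho\Theta\le3/2$, and $H_2(q)\le1$ otherwise. This gives
$$I\le1-\zeta+2\zeta\,\mathbb E\big[\rho\Theta\,\mathbf 1\{\rho\Theta\le\tfrac32\}\big]+\rho\Big(\Pr[\rho\Theta\le\tfrac32]\log\tfrac54+\Pr[\rho\Theta>\tfrac32]\Big).$$
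As $\rho\to0$, the law of $\rho\Theta$ tends to the unit exponential law. The expectation tends to $1-\frac52e^{-3/2}<\frac12$, and the last parenthesis tends to a number below $0.474$. Hence $\mathrm C\le1+0.48\rho$ for large $d$.

With feedback, let the $u_t$ be independent fair bits, and repeat the following cycle. The encoder flips $b$ with probability $1/3$, and then holds it. The next cycle starts $d$ steps after the held value is first revealed.

A cycle has mean length at most $d+1/\rho=1.1/\rho$. It adds $H_2(1/3)$ to the output entropy and $1/3$ to the expected noise entropy. Since $H_2(1/3)-1/3=\log(3/2)$, formula (1) gives
$$\mathrm C^{\rm fb}_d\ge1+\frac{\rho\log(3/2)}{1.1}\ge1+0.53\rho .$$
The gap is at least $0.05\rho=1/(200d)$. ∎

## VIII. Conclusions

We showed that one symbol of memory makes the approximation of the feedforward capacity EXPSPACE-complete, while feedback of any fixed delay keeps the fixed-alphabet problem in EXP. The worst-case gap between the two capacities has order $1/d$. Finite-state inputs and graph-based test distributions can both require size exponential in a power of $1/\varepsilon$.

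These are worst-case results, in which the transition probabilities depend on the accuracy or the delay. They do not decide the complexity of any single channel, such as the trapdoor channel. It remains open whether one fixed ISI channel is equally hard, and what the best exponent $c$ is.

## Appendix A: Feedforward Algorithm — Proof of Theorem 1(a)

By (13), $0\le K_n/n-\mathrm C\le(\log|\mathcal Y|)/n$. It therefore suffices to approximate $K_n$ for $n=\lceil3\log|\mathcal Y|/\varepsilon\rceil$, assuming $|\mathcal Y|\ge2$.

Let $\mathcal U=\mathcal X^{n+1}$, let $W_u$ be the output law of the block $u\in\mathcal U$, and let $P_0$ be uniform on $\mathcal U$. The Blahut–Arimoto iteration is
$$D_k(u)=D\Big(W_u\,\Big\|\sum_{u'}P_k(u')W_{u'}\Big),\qquad c_k=\log\sum_uP_k(u)2^{D_k(u)},$$
$$P_{k+1}(u)=P_k(u)\,2^{D_k(u)-c_k}.$$
It satisfies $0\le K_n-c_k\le(\log|\mathcal U|)/(k+1)$ [3]. Thus $k=O(\log|\mathcal X|/\varepsilon)$ iterations determine $K_n/n$ within $\varepsilon/3$.

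We have $P_k(u)\ge2^{-kK_n}/|\mathcal U|$, so all nonzero probabilities involved have logarithms of polynomial size. An error of at most $\xi$ in each entry of $\log P_k$ causes errors of at most $2\xi$ in $c_k$ and $4\xi$ in $\log P_{k+1}$. Polynomially many bits of precision therefore suffice.

The vectors $P_k$ are never stored. An entry of $P_{k+1}$ is computed by loops over input and output blocks, and each entry of $P_k$ is recomputed when it is needed. The recursion has depth $k$ and uses polynomial space at each level. ∎

## Appendix B: Delayed Feedback Algorithm — Proof of Theorem 2

By [10, Theorem 7], $\mathrm C^{\rm fb}_d$ is the instantaneous feedback capacity of an FSC whose state $S_t$ consists of the last $d$ inputs. For this channel, let $F_k(\mu)$ be the maximum of
$$H(Y^k)-\sum_{t=1}^kH(Y_t|X_t,S_{t-1})\tag{14}$$
over feedback strategies that know the initial state $S_0\sim\mu$. The dynamic program of [9], [21] is $F_0=0$ and
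$$F_{k+1}(\mu)=\max_{P(x|s)}\Big[I(X,S;Y)+\sum_yP(y)F_k(\mu_y)\Big],$$
where $S\sim\mu$ and $\mu_y$ is the law of the next state given $Y=y$.

Let $F$ be the largest value of $F_n$ at a point mass. Any state can be reached in $d$ steps. Revealing the state to the decoder once per block adds at most $d\log|\mathcal X|$ bits per block. Hence
$$\frac F{n+d}\le\mathrm C^{\rm fb}_d\le\frac{F+d\log|\mathcal X|}n .$$

Fix the strategy from time 2 onward. Then (14) equals $I(S_0,X_1;Y^k)+\mathbb Ef(S_0,X_1)$ for a fixed function $f$ with $0\le f\le k\log|\mathcal Y|$. By (F2), changing the law of $(S_0,X_1)$ by $\xi$ changes this quantity by $O(k\sqrt\xi)$.

Restrict $\mu$ and $P(x|s)$ to grids of mesh $n^{-4}$, round each $\mu_y$ to the grid, and compute each value within $1/n$. The error is $O(1/n)$ per stage, and hence $O(1)$ in $F$. The grids have fixed dimension. Thus we obtain $\mathrm C^{\rm fb}_d$ within $O(1/n)$, in time polynomial in $n$ and the input length. ∎

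## Appendix C: The Interactive Proof — Proof of Lemma 3

Quantified Boolean formulas in prenex conjunctive form are PSPACE-complete under logarithmic-space reductions [22]. Apply this to the input padded to length $S$. We obtain a formula of size $S^{O(1)}$, each bit of which can be recomputed in space $O(\log S)$.

Replace the occurrences of each variable by new innermost existential variables, and join these to the original variable by a cycle of implications. Each variable now occurs at most three times. Call the variables $\xi_1,\dots,\xi_m$, in the order of quantification.

Let $\mathbb F$ be a field of characteristic two with $12m^2\le|\mathbb F|<24m^2$. It can be found by exhaustive search in space $O(\log S)$. Reading $\neg\xi$ as $1-\xi$, define
$$P=\prod_{\text{clauses}}\Big(1-\prod_{\text{literals }\lambda}(1-\lambda)\Big).$$
For a polynomial $F$, write $F_0,F_1$ for its restrictions to $\xi_i=0,1$. Define the operators
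$$\forall_iF=F_0F_1,\qquad\exists_iF=1-(1-F_0)(1-F_1),\qquad\mathsf R_iF=(1-\xi_i)F_0+\xi_iF_1 .$$
Starting from $P$, for $i=m,\dots,1$, apply $\mathsf R_1,\dots,\mathsf R_i$ and then the quantifier of $\xi_i$. This uses at most $2m^2$ operators. Every intermediate polynomial has degree at most three in each variable, and the final constant is the truth value of the formula.

The verifier keeps a point of $\mathbb F^m$ on the coin tape. It keeps one claimed value, initially 1, in its workspace. It processes the operators in reverse order. For an operator acting on $\xi_i$, it does the following.

1. It guesses a univariate polynomial $g$ of degree at most three. This is meant to be the operand, restricted to $\xi_i$ at the current point.
2. It checks that the operator applied to $g$ gives the claimed value. For $\mathsf R_i$, it reads the current $\xi_i$ from the tape to do so.
3. It tosses all coins of $\xi_i$ anew, and takes $g(\xi_i)$ as the new claim.

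At the end, it evaluates $P$ clause by clause and compares the result with the claim. A failed check only sets a rejection flag, so the sequence of tape operations is fixed. The workspace holds a constant number of field elements and counters.

If the formula is true, the correct polynomials pass every check. Suppose instead that the current claim is false and the check passes. Then $g$ differs from the correct polynomial, so the new claim is true with probability at most $3/|\mathbb F|$. A false formula is therefore accepted with probability at most $6m^2/|\mathbb F|\le1/2$. Neither argument depends on the initial coins. ∎
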